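# The exact power of infinitary rewriting, and the independence of infinitary confluence from set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what finite first-order rewrite systems can compute by transfinite reductions. On streams, infinitary rewriting defines exactly the $\Sigma^1_2$ preorders, and coinductive infinitary equational logic defines exactly the $\Sigma^1_1$ equivalence relations. Infinitary confluence is $\Pi^1_3$-complete, and $\Pi^1_2$-complete for left-linear systems. There is a finite system that is infinitarily confluent if and only if every real is constructible. Without left-linearity, the optimal compression bound for reductions between finite terms is the ordinal $\delta^1_2$, and infinitary rewriting has no purely coinductive definition.

## 1. Introduction

Endrullis, Hansen, Hendriks, Polonsky and Silva [1] characterised strongly convergent rewriting, and introduced infinitary equational logic, by the formulas

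$$
{\to^\infty}=\mu X.\,\nu Y.\,(\to_\varepsilon\cup\,\overline X)^*\,;\overline Y,
\qquad
{\overset{\infty}{=}}=\nu X.\,(\leftarrow_\varepsilon\cup\to_\varepsilon\cup\,\overline X)^* .
$$

Here $\to_\varepsilon$ is a root step, and $\overline X$ consists of the identity and the pairs $(f(\vec s),f(\vec t))$ with $s_i\,X\,t_i$ for all $i$. Omitting $\leftarrow_\varepsilon$ from the second formula gives *bi-infinite rewriting*.

The advance of [1] over earlier coinductive treatments is that it captures reductions of every ordinal length. For left-linear systems, length $\omega$ suffices by the Compression Lemma [3]; see [7] for a recent general treatment. For other systems it does not [2]. We determine how much the longer reductions add and how long they must be. We also settle the complexity of reachability and confluence, whose analysis is proposed in [1] as an application.

Throughout, a TRS has a finite signature and finitely many rules with finite sides. It acts on finite and infinite terms, possibly with variables. A *stream* is an infinite term built from unary symbols $0,1$, identified with an element of $2^\omega$. The classes $\Sigma^1_n,\Pi^1_n$ are lightface. We use the standard properties:

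- $\mathrm{CR}^\infty$: any two reducts of a term have a common reduct.
- $\mathrm{WN}^\infty$: every term reduces to a normal form.
- $\mathrm{UN}^\infty$: every term reduces to at most one normal form.
- $\mathrm{SN}^\infty$: every transfinite rewrite sequence converges strongly.

### Previous results

Finitary confluence is $\Pi^0_2$-complete [5]. For infinitary rewriting, the best lower bounds I know are those of Endrullis [6], building on [5]. Reachability is $\Sigma^1_1$-hard (with an infinite target), $\mathrm{SN}^\infty$ is $\Pi^1_1$-hard, and $\mathrm{WN}^\infty$ is $\Pi^1_2$-hard.

The note [6] also states matching upper bounds. Their proofs do not count the quantifier asserting that the index order of a reduction is well-founded, and Theorem 2 shows that all three fail for general TRSs. I know of no previous classification of $\mathrm{CR}^\infty$, $\mathrm{UN}^\infty$ or $\overset\infty=$.

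In neighbouring areas, Finkel [8] showed that the topological complexity of the language of an automaton can depend on the model of set theory. Equality of stream specifications in all models can subsume the analytical hierarchy [9]. Neither result concerns the rewrite relation.

### New results

**Theorem 1 (confluence).** From a $\Pi^1_3$ sentence $\varphi$ one can compute a TRS $\mathcal R$ such that, provably in ZFC,

$$
\varphi\iff \mathcal R\text{ is }\mathrm{CR}^\infty\iff\mathcal R\text{ is }\mathrm{WN}^\infty .
$$

Whether or not $\varphi$ holds, $\mathcal R$ is $\mathrm{UN}^\infty$, is confluent in the ordinary sense on finite terms, has no collapsing rule, and has just one non-left-linear rule.

In particular, some TRS is $\mathrm{CR}^\infty$ exactly if every real is constructible. Another fails to be $\mathrm{CR}^\infty$ exactly if $0^\#$ exists.

This is stronger than Gödel incompleteness. The first system is infinitarily confluent in $L$ and ceases to be so when a Cohen real is added, although no arithmetical truth changes.

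**Theorem 2 (complexity).** The following problems about TRSs are many-one complete for the stated classes.

| Problem | Class |
|---|---|
| $s\to^\infty t$, for finite $s,t$ | $\Sigma^1_2$ |
| $\mathrm{SN}^\infty$; $\mathrm{UN}^\infty$ | $\Pi^1_2$ |
| $\mathrm{CR}^\infty$; $\mathrm{WN}^\infty$ | $\Pi^1_3$ |
| $\mathrm{CR}^\infty$ for left-linear systems | $\Pi^1_2$ |
| $s\overset\infty=t$; bi-infinite reachability (finite $s,t$) | $\Sigma^1_1$ |

By the fourth row and Shoenfield absoluteness, the non-left-linear rule in Theorem 1 cannot be avoided.

**Theorem 3 (expressive power).** Let $T$ be a unary symbol. As the TRS varies:

1. the relations $\{(x,y):T(x)\to^\infty T(y)\}$ on streams are exactly the $\Sigma^1_2$ preorders;
2. the relations $\{(x,y):T(x)\overset\infty= T(y)\}$ on streams are exactly the $\Sigma^1_1$ equivalence relations.

Thus finite TRSs are strictly stronger than infinite time Turing machines, whose semidecidable sets are $\Delta^1_2$ [10]. It also follows that the least fixed point in the formula of [1] cannot be replaced by coinduction (Corollary 8).

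Let $\delta^1_2$ be the least ordinal that is not the order type of a $\Delta^1_2$ well-order of a subset of $\mathbb N$.

**Theorem 4 (optimal compression).** In any TRS, if $s\to^\infty t$ with $s,t$ finite, then some reduction from $s$ to $t$ has length less than $\delta^1_2$. There is a single $\mathrm{SN}^\infty$ system for which no smaller ordinal has this property.

### The idea

Consider the rule $E(u,u)\to\mathit{ok}$ and a list constructor "$:$". Code a tree $\mathcal T\subseteq\mathbb N^{<\omega}$ with immediate subtrees $\mathcal T_k$ by

$$
[\varnothing]=\mathit{ok},\qquad
[\mathcal T]=E(\mathit{ok}:\mathit{ok}:\cdots,\ [\mathcal T_0]:[\mathcal T_1]:\cdots).
$$

The root step becomes possible just when every $[\mathcal T_k]$ has been reduced to $\mathit{ok}$, necessarily by a shorter reduction. Hence $[\mathcal T]\to^\infty\mathit{ok}$ exactly if $\mathcal T$ is well-founded. Guessing a stream first gives $\Sigma^1_2$.

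Confluence is harder, because it concerns all terms, including wrong guesses and meaningless configurations. Rules that simply collapse such terms would let the equality test succeed falsely. We instead let each infinite verification abandon its work and restart the whole problem. Restarts repair every term if all inputs are accepted, but never create a first false acceptance.

Three auxiliary devices are borrowed. From [5] we take the wrapping of machine steps in a unary symbol. From [6] we take the use of two copies of a generator to force complete evaluation. From [13] we take the recording of a history for reversibility.

## 2. Preliminaries and upper bounds

*Reduction* always means strongly convergent reduction. We use these standard facts [1, 3, 4].

- A transfinite rewrite sequence converges strongly iff it has finitely many steps at each depth. In particular, reductions are countable.
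- If no step of a reduction is strictly above a position, its steps at or below that position form a reduction of the subterm, of no greater length.
- An $\omega$-concatenation of reductions whose minimal depths tend to infinity is a reduction.

$\mathrm{SN}^\infty$ fails iff some rewrite sequence has infinitely many root steps. To see this, take the least depth with infinitely many steps in a divergent sequence, and pass to a suitable segment and subterm.

We omit parentheses after the unary symbols $0,1,\bullet$, so that $wt$ denotes a word $w$ applied to a term $t$. For normal forms and closure properties of the analytical classes see [11].

**Lemma 5.** Uniformly in the TRS, $\to^\infty$ is $\Sigma^1_2$, while $\overset\infty=$ and bi-infinite rewriting are $\Sigma^1_1$. All upper bounds in Theorem 2 hold.

*Proof.* Code terms by reals. A *pre-reduction* consists of a linear order on a subset of $\mathbb N$, a term for each element, and a rewrite step from each non-last element to its immediate successor. We require first and last elements, and the strong convergence conditions at each non-first element with no immediate predecessor. These conditions are arithmetical. A pre-reduction codes a reduction iff its order is well-founded. So the codes of reductions form a $\Pi^1_1$ set, and $\to^\infty$ is $\Sigma^1_2$.

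Being a normal form is arithmetical. Counting quantifiers puts $\mathrm{CR}^\infty$ and $\mathrm{WN}^\infty$ in $\Pi^1_3$, and $\mathrm{UN}^\infty$ in $\Pi^1_2$. Failure of $\mathrm{SN}^\infty$ is witnessed by an $\omega$-sequence of composable reductions, each containing a root step, so it is $\Sigma^1_2$. For left-linear systems compression makes $\to^\infty$ a $\Sigma^1_1$ relation, so $\mathrm{CR}^\infty$ is $\Pi^1_2$.

Finally, $s\overset\infty=t$ iff $(s,t)$ belongs to some $X$ with $X\subseteq(\leftarrow_\varepsilon\cup\to_\varepsilon\cup\,\overline X)^*$. Each pair is justified by finitely many others, so $X$ can be taken countable. This is a $\Sigma^1_1$ condition. Bi-infinite rewriting is treated in the same way. ∎

A *stack machine* has finitely many states and finitely many instructions

$$q(v_1x_1,\dots,v_mx_m)\Rightarrow q'(v_1'x_1,\dots,v_m'x_m),$$

where $v_i,v_i'$ are finite binary words. The instruction pops $v_i$ and pushes $v_i'$ on stack $i$. Larger alphabets are coded by blocks of equal length. One block, $\#$, serves as a bottom marker, below which the machine does not look. Two stacks suffice to simulate a Turing machine.

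## 3. The construction

Fix a $\Sigma^1_2$ set $A\subseteq2^\omega$, and let $\Delta=\{0,1\}^2$. A sequence $z\in\Delta^\omega$ *lies over* the stream formed by its first coordinates.

Choose distinct binary blocks $\#$, $+$ and $\bar a$ (for $a\in\Delta$) of equal length. For $\sigma\in\mathbb N^n$ and $k\in\mathbb N$ define *node words* by

$$\langle z,()\rangle=\#,\qquad \langle z,\sigma k\rangle=+^k\,\overline{z_n}\,\langle z,\sigma\rangle .$$

Thus $\langle z,\sigma\rangle$ codes $\sigma$ and the first $n$ entries of $z$. Kleene's normal form gives a decidable set $B$ of node words such that

$$x\in A\iff \exists z\text{ over }x\ \ \forall f\in\mathbb N^{\mathbb N}\ \exists n\ \ \langle z,f{\restriction}n\rangle\in B. \tag{$*$}$$

Take a two-stack machine such that, for node words $\tau$ and streams $x,x'$, the configuration $q_0(\#x',\tau x)$ reaches the state $q_{\rm acc}$ iff $\tau\in B$. All this is effective in a definition of $A$.

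The **core system** $\mathcal C_A$ has the following rules, where $b,c\in\{0,1\}$, $i\in\{1,2\}$ and $a\in\Delta$.

$$
\begin{array}{rrcl}
(1)&E(u,u)&\to&C(u)\\
(2)&O&\to&\bullet O\\
(3)&G_i(bx)&\to&D_{(b,c)}(G_i(x))\\
(4)&F(x)&\to&H(x,E(G_1(x),G_2(x)))\\
(5)&H(x,C(y))&\to&W(y,\#x)\\
(6)&W(y,t)&\to&q_0(\#t,t)\\
(7)&W(D_a(y),t)&\to&E(O,M(t,C(O),y,\bar at))\\
(8)&M(bx,C(u),y,t)&\to&\bullet M(x,W(y,t),y,{+}t)\\
(9)&\ell&\to&P(r)\quad\text{for each instruction }\ell\Rightarrow r\\
(10)&q_{\rm acc}(x,y)&\to&C(O)\\
(11)&P(C(u))&\to&C(u)
\end{array}
$$

The $G_i$ guess $z$, the symbol $W$ verifies a node, and $M$ runs through the children of a node.

The **full system** $\mathcal R_A$ has two more symbols, $S$ and $K$. We call $0,1,\bullet$ *letters*, call $M,S,K$ *control symbols*, and call all other symbols *auxiliary*. The full system adds these rules.

$$
\begin{array}{rl}
(12)&g(x_1,\dots,x_n)\to O\quad\text{for each auxiliary }g\ne O\\
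(13)&M(x,u,y,t)\to S(x),\qquad K(x,u)\to S(x)\\
(14)&S(bx)\to K(x,F(x))\\
(15)&K(bx,C(u))\to\bullet K(x,C(u))\\
(16)&\bullet S(x)\to S(x)\\
(17)&S(\bullet x)\to\bullet S(x),\qquad S(S(x))\to\bullet S(x)
\end{array}
$$

In both systems, streams and $\bullet^\omega$ are normal forms. A term *succeeds in $\alpha$ steps* if it has a reduction of length $\alpha$ to a term with root $C$.

Two streams are *variants* if they become equal after a finite prefix is deleted from each. The set $A$ is *invariant* if it is closed under variants.

**Proposition 6.** In $\mathcal C_A$, for every stream $x$, the term $F(x)$ succeeds iff $x\in A$. If $A$ is invariant, the same holds in $\mathcal R_A$.

*Proof.* Write $D_w=D_{w_0}D_{w_1}\cdots$ for a finite or infinite word $w$ over $\Delta$.

**Completeness.** Let $z$ witness $(*)$. Both $G_i(x)$ reduce to $D_z$, so $F(x)\to^\infty W(D_z,\#x)$. For $\sigma$ of length $n$ put

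$$W_\sigma=W(D_{z_{\ge n}},\langle z,\sigma\rangle x).$$

If $\langle z,\sigma\rangle\in B$, then $W_\sigma$ succeeds by (6) and (9)–(11).

The term $W_\sigma$ also succeeds if every $W_{\sigma k}$ does. Apply (7), and then alternate (8) with successful reductions of $W_{\sigma0},W_{\sigma1},\dots$. These take place at increasing depths and turn the second argument of $E$ into $\bullet^\omega$. Reduce $O$ to $\bullet^\omega$ and apply (1).

So if $W_\sigma$ does not succeed, then $\langle z,\sigma\rangle\notin B$ and some $W_{\sigma k}$ does not succeed. Failure of $W_{()}$ would therefore give an $f$ contradicting the choice of $z$.

**Soundness.** We argue for $\mathcal R_A$. For $\mathcal C_A$, omit the cases involving (12)–(17); invariance is used only there.

Suppose $F(x)$ succeeds in $\alpha$ steps for some stream $x\notin A$. Choose $\alpha$ minimal over all such $x$.

The reducts of $O$ are the terms $\bullet^nO$ and $\bullet^\omega$. Call these *dead*. Dead terms do not succeed, so a successful reduction never uses (12) at the root.

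*Claim.* Let $x'$ be a variant of $x$, let $t$ be a stream, and let $u,y$ be terms. Suppose $M(x',u,y,t)$ reduces to a dead term in $\beta<\alpha$ steps. Then for each $k$ there is a reduct $y_k$ of $y$ such that $W(y_k,+^kt)$ succeeds in at most $\beta$ steps.

*Proof of the Claim.* Consider terms of the form $\bullet^nZ(x'',\dots)$, with $Z$ a control symbol and $x''$ a variant of $x$. Call a step from such a term *principal* if its depth is at most $n$.

Other steps occur in arguments of $Z$ after the first. They preserve the form, also through limits. Principal steps use (8) or (13)–(16), and preserve the form too. No term of this form is dead, so our reduction has infinitely many principal steps. By strong convergence, $n$ is unbounded along the first $\omega$ of them.

Suppose one of these uses (13). After it the control symbol is always $S$ or $K$, so $n$ can increase only by (15). At the first subsequent principal use of (15), the symbol $K$ was created by (14) as $K(x'',F(x''))$. Thus $F(x'')$ has succeeded in at most $\beta<\alpha$ steps. Since $x''\notin A$ by invariance, this contradicts minimality.

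Hence the control symbol stays $M$, and all these principal steps use (8). The $k$-th one, counting from $0$, creates $W(y_k,+^kt)$ for a reduct $y_k$ of $y$. This term must succeed before the next principal step. The Claim follows.

Now consider the successful reduction from $F(x)$. Its first two root steps use (4) and (5). Between them, $E(G_1(x),G_2(x))$ reduces to some $C(y)$. So $y$ is a common reduct of $G_1(x)$ and $G_2(x)$, and $W(y,\#x)$ succeeds in at most $\alpha$ steps.

Say that a term *approximates* $z\in\Delta^\omega$ if it is $D_z$, or is $D_w(d)$ with $w$ a finite prefix of $z$ and $d$ dead. The approximations of $z$ are closed under steps and limits, hence under reduction.

Every reduct of $G_i(x)$ either approximates a sequence over $x$, or is $D_w(G_i(x_{\geq|w|}))$ with $w$ a prefix of such a sequence. Indeed, this set of terms is also closed under steps and limits. Since $G_1\neq G_2$, the common reduct $y$ approximates some $z$ over $x$.

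As $x\notin A$, there is an $f$ with $\langle z,f{\restriction}n\rangle\notin B$ for all $n$. Put $t_n=\langle z,f{\restriction}n\rangle x$, a variant of $x$. Let $\gamma$ be least such that, for some $n$ and some approximation $y'$ of $z_{\geq n}$, the term $W(y',t_n)$ succeeds in $\gamma$ steps. We have shown that $\gamma$ exists and $\gamma\le\alpha$. The first root step of this reduction uses (6) or (7).

It cannot use (6). If a machine configuration on streams succeeds, then either its state is $q_{\rm acc}$, or its first root steps are (9) and (11). In the latter case a successor configuration succeeds in fewer steps. By induction the machine reaches $q_{\rm acc}$, which here would give $\langle z,f{\restriction}n\rangle\in B$.

So it uses (7), and produces

$$E(O,M(t_n,C(O),y'',\overline{z_n}\,t_n)),$$

where $y''$ approximates $z_{\ge n+1}$. The next root step uses (1) and has an index $\beta<\gamma$. By then the $M$-term has reduced to a dead term, in at most $\beta$ steps.

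Apply the Claim with $k=f(n)$. It gives an approximation $y'''$ of $z_{\ge n+1}$ such that $W(y''',t_{n+1})$ succeeds in at most $\beta<\gamma$ steps. This contradicts the choice of $\gamma$. ∎

## 4. Infinitary confluence

We now analyse all terms of $\mathcal R_A$. The *spine* of a term is the path from the root that follows the first argument of letters and control symbols. It is infinite, or it ends at a variable or an auxiliary symbol. Define:

- $V_v$, for a variable $v$: the terms $\bullet^nZ(\dots)$, with $Z$ a control symbol, whose spine ends in $v$.
- $V_\infty$: the term $\bullet^\omega$, and the terms $\bullet^ng(\dots)$, with $g$ control or auxiliary, whose spine does not end in a variable.

**Lemma 7.**

1. Each of these classes is closed under reduction.
2. Every term of $V_v$ reduces in finitely many steps to the normal form $S(v)$.
3. The only normal form in $V_\infty$ is $\bullet^\omega$. If $A=2^\omega$, every term of $V_\infty$ reduces to it.

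*Proof.* (1) Steps off the spine do not change it. A step at a letter or control symbol of the spine uses (8) or (13)–(17). In each of these rules, the spines of both sides end in the same variable $x$, and the right spine is no longer than the left. Moreover, the first symbol other than $\bullet$ on the right is a control symbol. A step at an auxiliary symbol produces $\bullet O$ or a term with an auxiliary root.

Thus steps preserve each class, and do not increase spine length in $V_v$. The members of $V_v$ with spine length at most a given number form a closed set in the term metric. The set $V_\infty$ is closed too, because non-membership is witnessed by a finite part of the spine. So limits preserve the classes.

(2) By (13), turn the first control symbol into $S$. This $S$ can *consume* the next spine symbol:

$$S(bx)\to^*S(x),\qquad S(\bullet x)\to\bullet S(x),\qquad S(Z(x,\dots))\to^*\bullet S(x).$$

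These use (14) and (13); then (17); and (13) if needed, followed by (17). Consuming the whole spine gives $\bullet^mS(v)$, and (16) gives $S(v)$.

(3) Every subterm with an auxiliary root is a redex. A member of $V_\infty\setminus\{\bullet^\omega\}$ without auxiliary symbols has an infinite spine containing a control symbol, so consumption applies. Hence $\bullet^\omega$ is the only normal form.

Let $A=2^\omega$ and $t\in V_\infty$. If the spine ends at an auxiliary symbol, first reduce that subterm to $O$ and then to $\bullet^\omega$. So assume the spine is infinite and $t\ne\bullet^\omega$, and start consuming it.

If the spine contains infinitely many symbols other than $0,1$, each of them emits a $\bullet$, and the process converges strongly to $\bullet^\omega$. Otherwise we reach $\bullet^mS(bx)$ with $x$ a stream. By (14), Proposition 6 and (15),

$$S(bx)\to K(x,F(x))\to^\infty K(x,C(u))\to^\infty\bullet^\omega .\qquad∎$$

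**Proof of Theorem 1.** Write $\varphi$ as $\forall x\,(x\in A_0)$, with $A_0\subseteq2^\omega$ in $\Sigma^1_2$. Let $A$ be the set of streams all of whose variants lie in $A_0$. This adds only a number quantifier, so $A$ is $\Sigma^1_2$. It is invariant, and $\varphi$ holds iff $A=2^\omega$. Take $\mathcal R=\mathcal R_A$. No rule is collapsing, and only (1) is non-left-linear.

A term with no control or auxiliary symbol is a normal form. Every other term is uniquely $wt$, where $t$ belongs to one of the classes above and $w$ is a finite word of letters that is empty or ends in $0$ or $1$. No step can ever occur in $w$. Lemma 7 therefore gives $\mathrm{UN}^\infty$. If $A=2^\omega$, it also shows that all reducts of $wt$ reduce to one normal form, $wS(v)$ or $w\bullet^\omega$. This gives $\mathrm{CR}^\infty$ and $\mathrm{WN}^\infty$.

Suppose instead that $x\notin A$. We have

$$S(x)\leftarrow K(x,C(O))\to^\infty\bullet^\omega .$$

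By Proposition 6, $F(x')$ does not succeed for any suffix $x'$ of $x$. Hence every reduct of $S(x)$ is $S(x')$ or $K(x',u)$, with $x'$ a suffix of $x$ and $u$ a reduct of $F(x')$. None of these is a normal form. Both $\mathrm{CR}^\infty$ and $\mathrm{WN}^\infty$ fail.

For ordinary confluence, let $wt$ be finite and consider finite reductions. There are three cases.

- If $t\in V_v$, all its reducts reduce to $S(v)$.
- If $t\in V_\infty$ has a control symbol on its spine, so do all its finite reducts. They reduce to $S(O)$ by (12), consumption and (16).
- Otherwise every finite reduct is $\bullet^ng(\dots)$ with $g$ auxiliary, and reduces to $\bullet^mO$ for all large $m$.

Finally, the set of constructible reals is $\Sigma^1_2$, and "$x=0^\#$" is $\Pi^1_2$ [12, Chapter 25]. So "every real is constructible" and "$0^\#$ does not exist" are $\Pi^1_3$ sentences. ∎

This also proves the third row of Theorem 2.

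**Remark.** The counterexample terms are ground, so the equivalences also hold for the ground versions of $\mathrm{CR}^\infty$ and $\mathrm{WN}^\infty$. Moreover, each of the rules (1)–(17) changes the root symbol. Weak (Cauchy) and strong convergence therefore coincide in $\mathcal R_A$, and Theorem 1 holds for either notion.

## 5. Reachability and compression

In this section we extend $\mathcal C_A$ by rules for fresh symbols. These do not affect reductions from $F(x)$ for streams $x$.

**Proof of Theorem 3(1).** By Lemma 5, every such relation is a $\Sigma^1_2$ preorder. Conversely, given such a preorder $\preceq$, let $A=\{x\oplus y:x\preceq y\}$, where $\oplus$ interleaves two streams. Add the rules

$$
\begin{aligned}
U_i(bx)&\to bc\,U_i(x), & T(x)&\to T'(E(U_1(x),U_2(x))),\\
Y_i(bc\,z)&\to c\,Y_i(z), & T'(C(z))&\to T''(F(z),E(Y_1(z),Y_2(z))),\\
&& T''(C(u),C(y))&\to T(y).
\end{aligned}
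$$

The common reducts of $U_1(x)$ and $U_2(x)$ are exactly the streams $x\oplus y$. The only common reduct of $Y_1(x\oplus y)$ and $Y_2(x\oplus y)$ is $y$. By Proposition 6, a round of three root steps can lead from $T(x)$ to exactly the terms $T(y)$ with $x\preceq y$. A reduction contains finitely many rounds, and $\preceq$ is reflexive and transitive. ∎

**Proof of the first two rows of Theorem 2.** Let $X\subseteq\mathbb N$ be $\Sigma^1_2$-complete, and let $A=\{0^n1^\omega:n\in X\}$. Let $\mathcal U$ be $\mathcal C_A$ together with

$$I_i\to1I_i\ \ (i=1,2),\qquad J(C(x))\to J'(F(x)),\qquad J'(C(u))\to\mathit{ok}.$$

Put $s_n=J(E(0^nI_1,0^nI_2))$. The two arguments of $E$ have the single common reduct $0^n1^\omega$. Thus

$$s_n\to^\infty\mathit{ok}\iff n\in X,$$

and reachability is $\Sigma^1_2$-hard even in the fixed system $\mathcal U$.

Every root step of $\mathcal U$ lowers the root symbol in the finite partial order generated by

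$$F>H>W>q>P>E>C,\quad G_i>D_a,\quad M,O>\bullet,\quad I_i>1,\quad J>J'>\mathit{ok},$$

where $q$ ranges over the states. Hence $\mathcal U$ is $\mathrm{SN}^\infty$.

Now add the rule $N(\mathit{ok})\to N(s_n)$, with $N$ fresh. If $n\in X$, it can be used infinitely often at the root. If $n\notin X$, it can be used at the root at most once, and terms with other roots still admit only finitely many root steps. So the extended system is $\mathrm{SN}^\infty$ iff $n\notin X$.

For $\mathrm{UN}^\infty$, add instead

$$\mathit{start}\to\mathit{no},\qquad \mathit{start}\to N(s_n),\qquad N(\mathit{ok})\to\mathit{yes},$$

together with $g(\vec x)\to g(\vec x)$ for every symbol $g$ except $\mathit{yes}$ and $\mathit{no}$. These last rules do not change reachability. The normal forms are now the variables, $\mathit{yes}$ and $\mathit{no}$. Only a variable reduces to a variable, and only $\mathit{start}$ and $\mathit{no}$ reduce to $\mathit{no}$. So $\mathrm{UN}^\infty$ fails iff $\mathit{start}\to^\infty\mathit{yes}$, that is, iff $n\in X$. ∎

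**Proof of Theorem 4.** The Novikov–Kondô–Addison basis theorem says that every nonempty $\Sigma^1_2$ set of reals has a $\Delta^1_2$ member [11, §4E]. Apply it to the $\Pi^1_1$ set of codes of reductions from $s$ to $t$. The resulting reduction is indexed by a $\Delta^1_2$ well-order, so its length is less than $\delta^1_2$.

For optimality, suppose that some $\gamma<\delta^1_2$ bounds the lengths needed for all the reductions $s_n\to^\infty\mathit{ok}$ in $\mathcal U$. Fix a $\Delta^1_2$ well-order $\prec$ of type $\gamma+1$. Then $n\in X$ iff there are a pre-reduction from $s_n$ to $\mathit{ok}$ and an embedding of its order into $\prec$. This is a $\Sigma^1_1$ condition $\psi(n,\prec)$. Consequently

$$n\in X\iff\forall r\,(r={\prec}\ \Rightarrow\ \psi(n,r)).$$

The condition $r={\prec}$ is $\Delta^1_2$. So $X$ is $\Pi^1_2$, contradicting its completeness. ∎

To state the consequence for coinduction, consider a calculus whose judgements form a Polish space, containing the pairs of terms as a closed subspace. Derivations are labelled subtrees of $\mathbb N^{<\omega}$ and need not be well-founded. Call the calculus *analytic* if its rule instances form an analytic set, and its global validity condition on derivations, if any, is analytic. This includes all purely coinductive calculi with Borel rules, such as those of [1] for $\overset\infty=$ and bi-infinite rewriting.

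**Corollary 8.** There is a TRS whose relation $\to^\infty$ is not defined by any analytic calculus.

*Proof.* Analytic sets are closed under countable intersections and projections, so the derivable pairs form an analytic set. Let $A$ be the set of codes of well-orders, which is $\Pi^1_1$ and not analytic. In $\mathcal C_A$ we have $A=\{x:\exists u\ F(x)\to^\infty C(u)\}$. So $\to^\infty$ is not analytic. ∎

The validity condition of [1], that no branch contains infinitely many marked steps, is co-analytic. Corollary 8 shows that no change of rules can make it analytic.

## 6. Left-linear confluence and equational logic

### Reversible machines

Let $A\subseteq(2^\omega)^k$ be $\Sigma^1_1$. The case $k=0$ is that of a $\Sigma^1_1$ sentence. Write

$$\vec x\in A\iff\exists f\,\forall n\ B(\vec x{\restriction}n,f{\restriction}n)$$

with $B$ decidable. Build a nondeterministic stack machine with $k$ input stacks and some work stacks. In each round it checks $B$ on the data collected so far, and stops if the check fails. It then reads one more bit of every input, guesses the next value of $f$, and executes a *marked* instruction. A run is *good* if it executes infinitely many marked instructions. On finite or infinite input words, a good run exists iff all inputs are infinite and their tuple belongs to $A$.

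Add a history stack, on which every instruction pushes its own name. Names are distinct words of equal length whose first bit differs from that of $\#$. A configuration is *initial* if it has the initial state $p$ and every non-input stack begins with $\#$.

Turn each instruction $\ell\Rightarrow r$ into two rewrite rules:

$$\ell\rightleftarrows r\quad\text{if it is unmarked},\qquad \ell\rightleftarrows\bullet r\quad\text{if it is marked}.$$

Call this linear TRS $\mathcal M_A$. With a fresh constant $e$, put $\iota(\vec x)=p(\vec x,\#e,\dots,\#e)$.

A *frame* is a term $\bullet^nq(w_1y_1,\dots,w_my_m)$. Here $q$ is a state, the $w_i$ are binary words, and the $y_i$ are fixed distinct variables, with $y_i$ absent when $w_i$ is infinite. Steps take frames to frames. An infinite reduction from a frame ends in $\bullet^\omega$, since each step occurs at depth $n$ or $n-1$.

**Lemma 9.** In $\mathcal M_A$, a frame with an initial configuration reduces to $\bullet^\omega$ iff that configuration has a good run. It reduces to no other frame with an initial configuration.

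*Proof.* Because of the history, a backward rule can only undo the last instruction of the current run. So the reachable frames correspond to finite runs, with one extra $\bullet$ for each marked instruction. Only the empty run has a history beginning with $\#$.

A good run gives a reduction to $\bullet^\omega$. Conversely, along a reduction to $\bullet^\omega$ the number of $\bullet$'s tends to infinity. For each $j$, the part of the current run up to its $j$-th marked instruction is therefore eventually constant. These parts form a good run. ∎

### Proof of the fourth row of Theorem 2

A $\Pi^1_2$ sentence has the form $A=2^\omega$ with $A$ in $\Sigma^1_1$. Take $\mathcal M_A$ and $\mathcal M_{2^\omega}$ with disjoint states, equally many stacks, and initial states $p$ and $p'$ respectively. Add the *bridge* rule

$$p'(x,\#y_2,\dots,\#y_m)\to p(x,\#y_2,\dots,\#y_m).$$

The resulting system is linear. If $x\notin A$, the term $p'(x,\#e,\dots,\#e)$ reduces both to $\bullet^\omega$ and to $\iota(x)$. By Lemma 9 these have no common reduct.

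Now assume $A=2^\omega$. Partition the frames into classes under the reversible rules. By Lemma 9, the bridge applies to at most one member of each class. Define a reduct $c(s)$ of each frame $s$ as follows.

- If the class has no bridge step, let $c(s)=\bullet^\omega$ when $s\to^\infty\bullet^\omega$. Otherwise let $c(s)$ be a fixed representative of the class.
- If the class has a bridge step $s_0\to s_1$, let $c(s)=c(s_1)$.

Then $c$ is invariant under steps. Moreover, $s\to^\infty\bullet^\omega$ implies $c(s)=\bullet^\omega$. This needs checking only in the second case, where we must show $s_1\to^\infty\bullet^\omega$. That is immediate if the reduction crosses the bridge. If it does not, Lemma 9 shows that the input of $s_0$ is a stream. This stream belongs to $A$, so again $s_1\to^\infty\bullet^\omega$.

We extend $c$ to arbitrary terms. A term $t$ without state symbols is a normal form, and we put $\hat c(t)=t$. Any other term is uniquely $t=w\,s[\vec t\,]$, where:

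- $w$ is a finite word of letters that is empty or ends in a bit;
- $s$ is a frame;
- the terms $t_i$ substituted for the variables of $s$ do not begin with a bit.

Define corecursively

$$\hat c(t)=w\,c(s)[\hat c(t_1),\dots,\hat c(t_m)].$$

Reducing frames level by level, from the outside in, gives $t\to^\infty\hat c(t)$.

Suppose $t\to^\infty t'$. No reduct of a $t_i$ begins with a bit, so each step is either a step of the frame or a step inside one of the substituted terms. If there are infinitely many frame steps, then $s\to^\infty\bullet^\omega$ and $t'=w\bullet^\omega=\hat c(t)$. Otherwise $t'=w\,s'[\vec t\,']$, with $s\to^*s'$ and $t_i\to^\infty t_i'$, and $c(s)=c(s')$.

By induction on $d$, simultaneously for all reductions, $\hat c(t)$ and $\hat c(t')$ agree to depth $d$. They are therefore equal. So every reduct of $t$ reduces to $\hat c(t)$, and the system is $\mathrm{CR}^\infty$. ∎

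### Infinitary equational logic

The relation $\overset\infty=$ is a congruence [1]. By its fixed-point equation, a set of terms is closed under $\overset\infty=$ if it is closed under root steps in both directions and under *lifted steps*, which replace the arguments of the root by $\overset\infty=$-equal terms.

**Lemma 10.** Extend $\mathcal M_A$ by $\bullet O\to O$, and possibly by rules both of whose sides have further fresh symbols at the root. For arbitrary terms $\vec s$, we have $\iota(\vec s)\overset\infty=O$ iff the $s_i$ are streams and $\vec s\in A$.

*Proof.* A good run gives configurations $c_0=\iota(\vec s),c_1,\dots$ with $c_j\to_\varepsilon^*\bullet c_{j+1}$. For $X=\{(c_j,O):j\in\mathbb N\}$ we have

$$c_j\to_\varepsilon^*\bullet c_{j+1}\ \overline X\ {\bullet O}\to_\varepsilon O .$$

Coinduction gives $c_0\overset\infty=O$. Only forward steps were used, so $c_0$ also rewrites bi-infinitely to $O$.

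For the converse, call the maximal initial binary word of a term its *contents*. No side of a rule is a variable or begins with a bit. Hence $bu\overset\infty=v$ implies $v=bu'$ with $u\overset\infty=u'$. It follows that $\overset\infty=$ preserves contents. In particular, a stream is equal only to itself.

Suppose there is no good run on the contents of $\vec s$. A *checkpoint* is a finite run on these inputs that is empty or ends with a marked instruction. There is no infinite chain of checkpoints, each properly extending the last.

For a checkpoint $\rho$, let $Q_\rho$ consist of the terms $\bullet^jq(\vec t\,)$ with the following property: some run $\rho'$ extends $\rho$, has exactly $j$ further marked instructions, and ends in state $q$ with the contents of $\vec t$ on its stacks. We show that $Q_\rho$ is closed under $\overset\infty=$. By well-founded induction, assume this for all checkpoints properly extending $\rho$.

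- A root step extends $\rho'$ by one instruction or undoes its last instruction. It cannot undo an instruction of $\rho$, since undoing the last one would need a $\bullet$ that is not there. So root steps preserve $Q_\rho$.
- A lifted step at a state symbol preserves contents, and hence preserves $Q_\rho$.
- If $\bullet u\in Q_\rho$, then $u\in Q_{\rho''}$ for the next checkpoint $\rho''$ along $\rho'$. Also $\bullet Q_{\rho''}\subseteq Q_\rho$. So lifted steps at $\bullet$ preserve $Q_\rho$ by the induction hypothesis.

For the empty run $\rho$, the set $Q_\rho$ contains $\iota(\vec s)$ but not $O$. ∎

Bi-infinite rewriting is contained in $\overset\infty=$. Taking $k=0$ in Lemma 10 and its proof therefore gives both hardness results in the last row of Theorem 2. This completes the proof of that theorem.

**Proof of Theorem 3(2).** By Lemma 5, every such relation is a $\Sigma^1_1$ equivalence relation. Conversely, let $\approx$ be one. Extend $\mathcal M_\approx$ by

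$$\bullet O\to O,\qquad N(x,y,\iota(x,y))\to T(x),\qquad N(x,y,O)\to T(y).$$

If $x\approx y$, Lemma 10 gives

$$T(x)\leftarrow N(x,y,\iota(x,y))\overset\infty=N(x,y,O)\to T(y).$$

For the converse, fix a stream $x$. Let $Q$ consist of the following terms, where $x'$ ranges over the streams equivalent to $x$, and $s,u$ over terms:

$$T(x');\qquad N(x',s,u)\ \text{ with }u\overset\infty=\iota(x',s);\qquad N(s,x',u)\ \text{ with }u\overset\infty=O .$$

Lifted steps preserve $Q$, since $\overset\infty=$ is a congruence and streams are equal only to themselves. Backward root steps from $T(x')$ give terms of the second or third form.

A root step from a term of the second or third form gives $T(x')$ or $T(s)$. It can select $s$ only if $\iota(x',s)\overset\infty=O$ or $\iota(s,x')\overset\infty=O$, respectively. By Lemma 10, $s$ is then a stream equivalent to $x$.

So $Q$ is closed under $\overset\infty=$, and $T(x)\overset\infty=T(y)$ implies $x\approx y$. ∎
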